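# Extracting an exponential summand by slicing: a short proof of the Moka–Juneja decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moka and Juneja base their regenerative simulation of queueing networks on a theorem that determines when a random variable is the sum of an exponential variable and an independent remainder. They prove it with characteristic functions. We give a short proof from first principles, in which both summands are read off from one random point under a graph. The proof removes both extra hypotheses from their converse. It also gives an explicit formula that splits a given sample, monotonically in the exponential rate.

## 1. The theorem

Let $\mathcal H$ be the class of probability densities $f$ on $\mathbb R$ for which there is an $a\in[-\infty,\infty)$ such that $f=0$ on $(-\infty,a)$, $f$ is differentiable on $(a,\infty)$, and

$$
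\lambda_f:=\sup_{x>a}\Big(-\frac{f'(x)}{f(x)}\Big)\in(0,\infty).
$$

Any zeros of $f$ in $(a,\infty)$ are omitted from the supremum. At such points $f'=0$, because $f\ge0$.

Throughout, "$\xi\overset d=E+Z$" means that $E$ is exponential with rate $\lambda$ and that $Z$ is a real random variable independent of $E$.

**Theorem 1.** *Let $\xi$ have density $f\in\mathcal H$ and distribution function $F$, and let $\lambda\in(0,\infty)$.*

*(a) If $\lambda\ge\lambda_f$, then $\xi\overset d=E+Z$ for some $Z$.*

*(b) If $\xi\overset d=E+Z$, then $\lambda\ge\lambda_f$ and*

$$
P(Z\le x)=G(x):=F(x)+\frac{f(x+)}{\lambda}\qquad\text{for all }x\in\mathbb R.
$$

The right limit $f(x+)$ equals $f(x)$ except possibly at $x=a$, where the definition of $\mathcal H$ leaves the value of $f$ free.

This is Theorem 4.1 of Moka and Juneja [1], except that they prove (b) under two further hypotheses: $f'$ is continuous on $(a,\infty)$, and the characteristic function of $\xi$ is absolutely integrable. It is the one original result stated as a theorem in [1], and their regeneration scheme is built on it. Their propositions on cycle moments and variance estimators are separate results and are not treated here.

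### Previous proofs

**The Fourier proof** in [1] starts from the formula for $G$. To show that $G$ is a distribution function, it represents $f$ as an integral of $f'$, uses $f(\pm\infty)=0$, and accounts for an atom at $a$. It then computes the characteristic function of $G$ by integration by parts and applies the uniqueness theorem. The converse uses two Fourier inversion formulas.

Two other routes are available from classical material.

**Direct deconvolution.** The formula $G=F+f/\lambda$ is the standard inversion formula of exponential deconvolution; see Jongbloed [2]. One can therefore replace the transforms by a convolution calculation. One must still first produce the law of $Z$, either by checking that $G$ is a distribution function or by constructing a Stieltjes measure and checking its mass. One then verifies that its convolution with the exponential law is the law of $\xi$.

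**Khinchin's theorem.** A positive random variable has a nonincreasing density on $(0,\infty)$ if and only if it is distributed as a uniform variable on $(0,1)$ times an independent positive variable [3, §V.9]. Applied to $e^{-\lambda\xi}$, this yields the existence criterion. That reduction only moves the work into an equivalent theorem.

### What is new

The proof below constructs $E$ and $Z$ together as random variables, so it has no candidate law to guess, validate or convolve. It uses no transform, Stieltjes measure, integration by parts or representation theorem. It never integrates $f'$ and needs no limit of $f$ at infinity. The construction treats finite $a$, infinite $a$ and a possible atom of $Z$ in the same way. The only tools are the mean value theorem, Tonelli's theorem and bounded convergence.

The device, conditioning on the height of a random point under a graph, is classical. It underlies slice sampling [4], Wilson's layered couplings [5], and the geometric reading of Khinchin's theorem (see [6]). The calculation in part (b) is the usual one from exponential deconvolution. The contribution here is the resulting direct proof of the full theorem, together with the two corollaries in Section 3, which are not in [1]. No novelty is claimed for the existence criterion or the inversion formula themselves.

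## 2. Proof of Theorem 1

If $a$ is finite, set $f(a)=0$, which changes nothing in the statement. Put

$$
g(x)=e^{\lambda x}f(x).
$$

This function is nonnegative, vanishes for $x\le a$, and has derivative $e^{\lambda x}\big(f'(x)+\lambda f(x)\big)$ for $x>a$. By the mean value theorem,

$$
\lambda\ge\lambda_f\iff g\text{ is nondecreasing on }(a,\infty)\iff g\text{ is nondecreasing on }\mathbb R. \tag{1}
$$

**(a)** Let $(X,Y)$ have joint density

$$
e^{-\lambda x}\,\mathbf 1\{0<y<g(x)\}. \tag{2}
$$

Integrating out $y$ gives $f(x)$. So (2) is a probability density and $X\overset d=\xi$.

For $0<y<\sup g$, the slice $\{x:g(x)>y\}$ is, by (1), an interval unbounded to the right. Its left endpoint $z(y)$ is finite, since otherwise the integrable function $f$ would exceed $ye^{-\lambda x}$ on all of $\mathbb R$. The function $z$ is monotone, hence measurable. Define

$$
Z=z(Y),\qquad E=X-Z.
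$$

Substituting $x=z(y)+t$ in (2), for each fixed $y$, shows that $(E,Y)$ has density

$$
e^{-\lambda t}\cdot e^{-\lambda z(y)},\qquad t>0,\quad 0<y<\sup g.
$$

This is a product. Hence $E$ is exponential with rate $\lambda$ and is independent of $Y$, and so of $Z$. Since $E+Z=X$, part (a) follows.

**(b)** Conditioning on $Z$ shows that $E+Z$ has density and distribution function

$$
k(x)=\lambda e^{-\lambda x}\,\mathbb E\big[e^{\lambda Z};\,Z\le x\big], \tag{3}
$$

$$
F(x)=\mathbb E\big[1-e^{-\lambda(x-Z)};\,Z\le x\big]=P(Z\le x)-\frac{k(x)}{\lambda}. \tag{4}
$$

The expectation in (3) is finite and nondecreasing in $x$, and it is right-continuous by bounded convergence. Now $k=f$ almost everywhere, and $f$ is continuous away from $a$. Right-continuity of $k$ therefore gives $k(x)=f(x)$ for every $x\ne a$, and then $k(x)=f(x+)$ for every $x$.

So (3) shows that $g$ is nondecreasing on $(a,\infty)$, which by (1) means $\lambda\ge\lambda_f$. Equation (4) is the stated formula for the law of $Z$. ∎

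## 3. Further consequences

Nothing in this section is needed for Theorem 1.

### The hypotheses

An integrable characteristic function forces a density that is continuous on all of $\mathbb R$. The converse in [1] therefore does not cover the exponential law, or the Pareto and hyperexponential examples of that paper, because those densities jump at $0$. Theorem 1 shows that $\lambda_f$ is the smallest possible rate in these cases too.

The construction in (a) used only that $g$ is nondecreasing, and (3) holds for every $Z$. The same lines thus prove the criterion with no smoothness assumption:

> **(∗)** A probability law on $\mathbb R$ is the law of some $E+Z$ if and only if it has a density $f$ for which $e^{\lambda x}f(x)$ is nondecreasing.

If $f$ vanishes on $(-\infty,0)$, then every slice lies in $[0,\infty)$. So $Z\ge0$, as is needed when $\xi$ is an interarrival time.

### Splitting a given sample

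In [1] the exponential and non-exponential parts of an interarrival time are generated separately, which requires sampling from $G$. The construction above instead splits a sample of $\xi$.

**Corollary 2.** *Let $\xi$ have density $f\in\mathcal H$, with $f(a)=0$ if $a$ is finite. Let $U$ be uniform on $(0,1)$ and independent of $\xi$. For $\lambda\ge\lambda_f$ put*

$$
E_\lambda=\sup\big\{t\ge0:\ e^{-\lambda t}f(\xi-t)>Uf(\xi)\big\},\qquad Z_\lambda=\xi-E_\lambda. \tag{5}
$$

*Then $E_\lambda$ is exponential with rate $\lambda$ and is independent of $Z_\lambda$. Almost surely, $\lambda\mapsto E_\lambda$ is nonincreasing.*

*Proof.* Almost surely $f(\xi)>0$. Put $Y=Ug(\xi)$. The pair $(\xi,Y)$ has density $f(x)/g(x)=e^{-\lambda x}$ on $\{0<y<g(x)\}$, which is (2).

The inequality in (5) says that $g(\xi-t)>Y$, and it holds at $t=0$. Hence $E_\lambda=\xi-z(Y)$, and the proof of (a) applies. Finally, the set in (5) shrinks as $\lambda$ increases. ∎

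For example, let $\xi$ be gamma with shape $\alpha>1$ and rate $\lambda$. Then $g(x)$ is proportional to $x^{\alpha-1}$ on $(0,\infty)$, and (5) gives $Z_\lambda=U^{1/(\alpha-1)}\xi$. This recovers a classical beta–gamma identity.

In the language of [1], the *exponential phase* of an interarrival time is the interval of ages $[Z_\lambda,\xi)$. Corollary 2 realizes these phases for all admissible rates at once as nested intervals, the longest being at $\lambda=\lambda_f$. An age $s<\xi$ other than the endpoint $Z_\lambda$ lies in the phase exactly when

$$
Uf(\xi)<e^{-\lambda(\xi-s)}f(s).
$$

The phase can thus be tested with two evaluations of $f$, without computing $Z_\lambda$.

### The best mixture

For densities outside $\mathcal H$, equation (4.4) of [1] applies the theorem to a component of the law. This gives a mixture

$$
\mu=q\,\mathrm{Law}(E+Z)+(1-q)\,\nu, \tag{6}
$$

where $\nu$ is a probability law. Criterion (∗) determines exactly which weights $q$ are possible.

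**Corollary 3.** *Let $\mu$ be a probability law on $\mathbb R$ whose absolutely continuous part has density $p$. Fix $\lambda>0$ and put*

$$
m(x)=\operatorname*{ess\,inf}_{u>x}\,e^{\lambda u}p(u),\qquad q_\lambda=\int_{\mathbb R}e^{-\lambda x}m(x)\,dx.
$$

*For $q\in(0,1]$, a representation (6) exists if and only if $q\le q_\lambda$.*

*Proof.* By (∗), a representation exists if and only if there is a probability density $f$ such that $e^{\lambda x}f(x)$ is nondecreasing and $qf\le p$ almost everywhere.

Given such an $f$, for each $x$ and almost every $u>x$ we have

$$
qe^{\lambda x}f(x)\le qe^{\lambda u}f(u)\le e^{\lambda u}p(u).
$$

So $qf(x)\le e^{-\lambda x}m(x)$, and integrating gives $q\le q_\lambda$.

For the other direction, note that $m$ is nondecreasing. For almost every $u$ we have $m(r)\le e^{\lambda u}p(u)$ for all rational $r<u$, and hence $m(u-)\le e^{\lambda u}p(u)$. Since $m$ has only countably many jumps, $e^{-\lambda u}m(u)\le p(u)$ almost everywhere. In particular $q_\lambda\le1$. If $0<q\le q_\lambda$, then $f(x)=e^{-\lambda x}m(x)/q_\lambda$ has the required properties. ∎
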